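\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\fa}{\varphi}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dist}{\operatorname{dist}}
\allowdisplaybreaks

\title{A short derivation of motion by mean curvature\\
from Glauber-Kawasaki dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Funaki and Tsunoda proved that Glauber-Kawasaki dynamics with a large, balanced,
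bistable reaction term produces an interface moving by mean curvature. We give
a short and self-contained proof of their theorem. The block averages of the
particle configuration are compared directly, in a one-sided $L^2$ sense, with
explicit super and sub solutions of the Allen-Cahn equation. The error in this
comparison is controlled by a second moment computation, based on the fact
that the time-averaged law is almost exchangeable inside a block. The proof
needs neither monotonicity of the flip rates nor a gradient bound on the
initial profile. One further step allows the speed of the Glauber part to grow
like a power of the system size.
\end{abstract}

\section{Introduction}

This paper is about the simple exclusion process with births and deaths on the
discrete torus of side $N$ in dimension $d\ge2$. Exchanges occur at rate $N^2$,
and births and deaths at a rate of order $K=K(N)\to\infty$. Funaki and Tsunoda
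\cite{FT} showed that, for suitable rates and $K\le\de(\log N)^{1/2}$, the
system separates into a sparse and a dense phase whose common boundary moves
by mean curvature.

Their proof first bounds the relative entropy with respect to product measures
built from the solution of a discretized Allen-Cahn equation, and then finds
the limit of this solution by a comparison argument. We apply the comparison
argument to the particle system itself. The solution of the equation and the
time-dependent product measures then play no role.

\subsection{Known result on hydrodynamic limit}

Let $\T_N^d=(\Z/N\Z)^d$ and $\X_N=\{0,1\}^{\T_N^d}$. A bond $b$ is an unordered
pair of neighboring sites. For $\eta\in\X_N$, we obtain $\eta^b$ by exchanging
the two values on $b$, and $\eta^x$ by flipping the value at $x$. Shifts are
written $(\tau_x\eta)_y=\eta_{x+y}$. Given a local function $c$ on
$\{0,1\}^{\Z^d}$, the flip rate, let $\eta^N(t)$ be the Markov process with
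generator
$$
L_NG(\eta)=N^2\sum_b\{G(\eta^b)-G(\eta)\}
+K\sum_{x\in\T_N^d}c(\tau_x\eta)\{G(\eta^x)-G(\eta)\}.
$$
Its law at time $t$ is denoted by $\mu_t^N$, and its empirical measure on
$\T^d=\R^d/\Z^d$ by $\al^N(t)=N^{-d}\sum_x\eta^N_x(t)\de_{x/N}$.

Put $\eta_A=\prod_{x\in A}\eta_x$. Every local function is a finite linear
combination of such monomials, so we may write
\begin{equation}\label{eq:Ff}
F(\eta):=(1-2\eta_0)c(\eta)=\sum_Aa_A\eta_A,
\qquad f(\rho):=\sum_Aa_A\rho^{|A|}.
\end{equation}
Thus $f(\rho)$ is the mean of $F$ under the Bernoulli measure of density $\rho$.
With the discrete Laplacian $\De^Ng_x=N^2\sum_{|y-x|=1}(g_y-g_x)$, we have
\begin{equation}\label{eq:Leta}
L_N\eta_x=\De^N\eta_x+KF(\tau_x\eta).
\end{equation}
For fixed $K$, De Masi et al.\ \cite{DFL} identified the hydrodynamic equation
as $\partial_t\rho=\De\rho+Kf(\rho)$. For bistable and balanced $f$, this is
the Allen-Cahn equation, whose limit as $K\to\infty$ is the motion by mean
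curvature; see \cite{Ch}. Neither result is used below.

\subsection{The model and main result}

Fix $T>0$ and a smooth family $\{\Ga_t\}_{t\in[0,T]}$ of closed hypersurfaces
in $\T^d$ whose normal velocity is the sum of the principal curvatures. Each
$\Ga_t$ separates $\T^d$ into a sparse side and a dense side, which vary
continuously in $t$. Let $\chi_{\Ga_t}$ equal $\al_2$ on the dense side and
$\al_1$ elsewhere, with $\al_1,\al_2$ as in (B1). We impose three conditions.

\begin{itemize}
\item[(B1)] $c>0$. The polynomial $f$ has exactly three zeros in $[0,1]$,
namely $0<\al_1<\al_*<\al_2<1$. Moreover $f'(\al_1)<0$, $f'(\al_2)<0$ and
$\int_{\al_1}^{\al_2}f(\rho)d\rho=0$.
\item[(B2)] The profiles $u^N:\T_N^d\to[0,1]$ satisfy
$\max_x\dist(u_x^N,[\al_1,\al_2])\to0$ and, for every $\e>0$,
$$
\max\big\{|u_x^N-\chi_{\Ga_0}(x/N)|\,;\ \dist(x/N,\Ga_0)\ge\e\big\}\to0 .
$$
\item[(B3)] $H(\mu_0^N|\nu^N)=O(N^{d-\de_0})$ for some $\de_0>0$. Here $\nu^N$
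is the product measure with mean $u^N$, and
$H(\mu|\nu)=\sum_\eta\mu(\eta)\log\{\mu(\eta)/\nu(\eta)\}$.
\end{itemize}

\begin{theorem}\label{thm:main}
Assume {\rm (B1)--(B3)}. There is $\de>0$, depending only on $f$, $\de_0$ and
$T$, such that, if $K\to\infty$ and $K\le\de\log N$ for large $N$, then
$$
\lim_{N\to\infty}P\big(|\lan\al^N(t),\fa\ran-\lan\chi_{\Ga_t},\fa\ran|>\e\big)=0
$$
for all $t\in[0,T]$, $\e>0$ and $\fa\in C^\infty(\T^d)$, where the brackets
denote integration over $\T^d$.
\end{theorem}

The probabilistic part of the proof is the comparison estimate stated in
Section \ref{sec:2} and proved in Section \ref{sec:3}. The PDE part is the
construction of super and sub solutions in Section \ref{sec:4}. Section
\ref{sec:poly}, which is not needed for Theorem \ref{thm:main}, extends the
result to polynomially growing $K$.

Let us check that Theorem \ref{thm:main} contains Theorem 1.1 of \cite{FT},
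which assumes conditions called (A1)--(A6)$_\de$ there. Conditions (A1) and (A2)
are (B1) for a special family of positive rates. Condition (A6)$_\de$ consists
of (B3), with $u^N$ the mean of $\mu^N_0$, and the bound
$K\le\de(\log N)^{1/2}$, which implies ours for large $N$. Condition (A5) reads
$$
U\big(\sqrt K(r-K^{-a});-m_3/K\big)\le u_x^N\le
U\big(\sqrt K(r+K^{-a});m_3/K\big).
$$
Here $a,m_3>0$ are constants, $r$ is a truncated signed distance from $x/N$ to
$\Ga_0$, and $U(z;\theta)$ is the traveling wave for $f+\theta$. This wave is
increasing in $z$ and continuous in $\theta$, and its limits at $z=-\infty$ and
$z=+\infty$ tend to $\al_1$ and $\al_2$ as $\theta\to0$. This gives the first
half of (B2). On the sparse side, at distance at least $\e$ from $\Ga_0$, we
have $u_x^N\le U(-z;m_3/K)$ for any fixed $z$ and large $N$. Letting
$N\to\infty$ and then $z\to\infty$, and arguing likewise on the dense side, we
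get the second half. The monotonicity condition (A3) and the gradient bound
(A4) are not needed.

Mean curvature flow was first derived from this dynamics by Bonaventura
\cite{Bo} and by Katsoulakis and Souganidis \cite{KS}. The latter work analyzes
correlation functions under a more restrictive assumption on the initial law;
it allows polynomial $K$ and continues past singularities. Huang and Durrett
\cite{HD} treated related models through branching duals. The proof in
\cite{FT} rests on the relative entropy method of Jara and Menezes \cite{JM},
including their flow lemma, and on gradient bounds for the discrete heat
kernel. Relative entropy was later applied to zero-range, speed change and
non-gradient dynamics in \cite{EFHPS}, \cite{FMST} and \cite{F}, and \cite{F}
already reaches $K\le\de\log N$ for a fixed smooth initial profile.

Our ingredients are classical, and the point of this paper is their
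combination. The entropy production bound and the moving of particles along
paths are due to Guo et al.\ \cite{GPV}; that their block estimates survive a
diverging $K$ is observed in \cite[Remark 3.1]{F}. The second moment
computation is the one behind de Finetti's theorem. Mean square comparison of
a coarse-grained field with a deterministic evolution appears in \cite{GOVW},
and testing against a positive part is Stampacchia's device. The estimate at
time zero is Marton's \cite{M}. The super and sub solutions have the form
introduced by Fife and McLeod \cite{FM} and adapted to curved interfaces in
\cite{Ch}, \cite{AHM}. Section \ref{sec:poly} uses Nash's argument \cite{N}.

Finally, the method relies on the linear diffusion term in \eqref{eq:Leta}.
It does not give the entropy bound at positive times which \cite{FT} obtains as
an intermediate result.

\section{Comparison method}\label{sec:2}

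From now on, $N$ is large and $1\le K\le N^{1/2}$. Constants $C$ do not depend
on $N$ or $K$. For functions $g,h$ on $\T_N^d$, set
$$
(g,h)=N^{-d}\sum_xg_xh_x,\quad \|g\|^2=(g,g),\quad
\cE(g)=-(g,\De^Ng)=N^2\sum_{i=1}^d\|g_{\cdot+e_i}-g\|^2 .
$$
Block averages are taken on a single scale:
$$
\bar g_x=\ell^{-d}\sum_{y\in\La}g_{x+y},\qquad
\La=\{0,\dots,\ell-1\}^d,\qquad \ell=\lceil N^{3/4}\rceil .
$$

\subsection{The comparison estimate}

Let $\rho_\pm:[0,T]\times\T_N^d\to[0,1]$ be $C^1$ in time and satisfy
\begin{equation}\label{eq:super}
\pm\big\{\partial_t\rho_\pm-\De^N\rho_\pm-Kf(\rho_\pm)\big\}\ge1,
\qquad \rho_-(0)\le\bar u^N\le\rho_+(0).
\end{equation}
(Zero in place of $1$ would suffice, except in Section \ref{sec:poly}.)
With $s^+=\max\{s,0\}$, we measure how far the block averages stick out of
$[\rho_-,\rho_+]$ by
$$
g_+(t,\eta)=(\bar\eta-\rho_+(t))^+,\qquad g_-(t,\eta)=(\rho_-(t)-\bar\eta)^+,
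$$
and abbreviate $g_\pm(t,\eta^N(t))$ to $g_\pm(t)$. Put
$\kappa=\min\{1/4,\de_0/2\}$ and $C_1=1+2\max_{[0,1]}|f'|$.

\begin{theorem}\label{thm:comp}
Assume $c>0$, {\rm (B3)} and \eqref{eq:super}. Then
$$
E\|g_\pm(t)\|^2\le CK^{3/2}N^{-\kappa}e^{C_1Kt},\qquad t\in[0,T].
$$
\end{theorem}

\subsection{Time derivative of $\|g_\pm\|^2$}

Averaging \eqref{eq:Leta} over a block gives
\begin{equation}\label{eq:Lbar}
L_N\bar\eta=\De^N\bar\eta+Kf(\bar\eta)+KR,\qquad
R_x(\eta):=\ell^{-d}\sum_{y\in\La}F(\tau_{x+y}\eta)-f(\bar\eta_x).
\end{equation}

\begin{lem}\label{lem:drift}
For $g=g_+$ and for $g=g_-$,
\begin{equation}\label{eq:drift}
(\partial_t+L_N)\|g\|^2\le-2\cE(g)-2(g,1)+C_1K\|g\|^2+K\|R\|^2+CN^{-1/4}.
\end{equation}
\end{lem}

\begin{proof}
Let $w=\pm(\bar\eta-\rho_\pm)$, so that $g=w^+$. The function $\psi(s)=(s^+)^2$
is $C^1$ and satisfies $\psi(s+h)-\psi(s)\le2s^+h+h^2$. Therefore
$$
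(\partial_t+L_N)\,g_x^2\le2g_x\,(\partial_t+L_N)w_x+Q_x,
$$
where $Q_x$ is the sum, over all transitions, of the rate times the squared
jump of $\bar\eta_x$. Such a jump has size at most $\ell^{-d}$. It can be
caused only by one of the $2d\ell^{d-1}$ bonds leaving $x+\La$, or by a flip
inside $x+\La$. Since $d\ge2$,
$$
Q_x\le\ell^{-2d}\big(2d\ell^{d-1}N^2+\ell^dK\max c\big)\le CN^{-1/4}.
$$
Next, \eqref{eq:super} and \eqref{eq:Lbar} give
$$
(\partial_t+L_N)w\le\De^Nw-1+K\max_{[0,1]}|f'|\,|w|+K|R|.
$$
If $g_x>0$, then $w_x=g_x$, while $w_y\le g_y$ for all $y$. Hence
$g\De^Nw\le g\De^Ng$ at every site. Also $g|w|=g^2$ and $2g|R|\le g^2+R^2$.
Averaging over $x$, we obtain \eqref{eq:drift}.
\end{proof}

\section{Proof of Theorem \ref{thm:comp}}\label{sec:3}

In view of Lemma \ref{lem:drift}, it remains to estimate $R$ and $g_\pm(0)$.
We write $\mu_t$ for $\mu_t^N$.

\subsection{Replacement by the block average}

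\begin{prop}\label{prop:repl}
If $c>0$, then for any initial distribution,
$$
\int_0^TE\|R(\eta^N(t))\|^2dt\le C\sqrt K\,N^{-1/4}.
$$
\end{prop}

The left side equals $TE^{\bar\mu}[R_0^2]$, where $\bar\mu$ is the space-time
average of the law:
$$
E^{\bar\mu}[h]=\frac1{TN^d}\sum_x\int_0^TE^{\mu_t}[h(\tau_x\eta)]\,dt .
$$
We first show that $\bar\mu$ is almost invariant under exchanges.

\begin{lem}\label{lem:exch}
For every bond $b$ and every $h:\X_N\to[0,1]$,
$$
\big|E^{\bar\mu}[h(\eta^b)-h(\eta)]\big|\le C\sqrt K/N .
$$
\end{lem}

\begin{proof}
Since $c>0$, the chain is irreducible, and $\mu_t(\eta)>0$ for all $\eta$ and
$t>0$. The function $S(t)=\sum_\eta\mu_t(\eta)\log\mu_t(\eta)$ is continuous
with values in $[-N^d\log2,0]$, and for $t>0$,
$$
S'(t)=N^2\sum_b\sum_\eta\mu_t(\eta)\log\frac{\mu_t(\eta^b)}{\mu_t(\eta)}
+K\sum_x\sum_\eta\mu_t(\eta)c(\tau_x\eta)\log\frac{\mu_t(\eta^x)}{\mu_t(\eta)} .
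$$
Put $D_b(t)=\sum_\eta|\mu_t(\eta^b)-\mu_t(\eta)|$. Pinsker's inequality
$H(\mu|\nu)\ge\frac12(\sum_\eta|\mu(\eta)-\nu(\eta)|)^2$ bounds the first term
by $-\frac12N^2\sum_bD_b(t)^2$. Since $\log s\le s$, the second term is at most
$KN^d\max c$. Integrating in $t$, we get
$$
\frac1{TN^d}\int_0^T\sum_bD_b(t)^2dt\le CK/N^2 .
$$
As $(\tau_x\eta)^b=\tau_x(\eta^{b+x})$, the quantity in the lemma is at most
$(TN^d)^{-1}\sum_x\int_0^TD_{b+x}(t)dt$. The Cauchy-Schwarz inequality finishes
the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:repl}]
By \eqref{eq:Ff}, $R_0$ is a fixed finite linear combination of differences
$X-Y$, where, for a set $A$ of $n\ge1$ sites,
$$
X=\ell^{-d}\sum_{y\in\La}\eta_{y+A},\qquad
Y=(\bar\eta_0)^n=\ell^{-dn}\sum_{y_1,\dots,y_n\in\La}\eta_{y_1}\cdots\eta_{y_n}.
$$
For large $N$, all these sites lie in the cube $\La'=\{-\ell,\dots,2\ell\}^d$,
which embeds in $\T_N^d$. Any $2n$-point subset of $\La'$ can be carried to any
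other by at most $2n$ transpositions of sites in $\La'$, and each such
transposition is a product of at most $6d\ell$ exchanges along bonds. Applying
Lemma \ref{lem:exch} at each exchange, we find a number $\theta$ such that
$$
E^{\bar\mu}[\eta_{A'}]=\theta+O(\ell\sqrt K/N)
\quad\text{uniformly in }A'\subset\La',\ |A'|=2n .
$$
Each of $X^2$, $XY$ and $Y^2$ is an average of products of $2n$ occupation
variables, and the $2n$ sites are distinct except in a fraction $O(\ell^{-d})$
of the terms. So all three have mean $\theta+O(\ell\sqrt K/N+\ell^{-d})$ under
$\bar\mu$. In $X^2-2XY+Y^2$ the number $\theta$ cancels, and
$$
E^{\bar\mu}[(X-Y)^2]\le C\big(\ell\sqrt K/N+\ell^{-d}\big)\le C\sqrt KN^{-1/4}.
\qedhere
$$
\end{proof}

\subsection{Estimate at time zero}

Let $Z(\eta)=\sum_x|\bar\eta_x-\bar u_x^N|$. A variance bound gives
$E^{\nu^N}[Z]\le N^d\ell^{-d/2}$. We use two standard inequalities, valid for
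$\lambda>0$ (see Chapters 4 and 6 of \cite{BLM}):
$$
\lambda\big(E^{\mu_0}[Z]-E^{\nu^N}[Z]\big)-H(\mu_0|\nu^N)
\le\log E^{\nu^N}\big[e^{\lambda(Z-E^{\nu^N}[Z])}\big]\le\lambda^2N^d/8 .
$$
The first is the entropy inequality, which holds for any function $Z$. The
second is the bounded differences inequality. It holds for any function of
$N^d$ independent variables which changes by at most $1$ when one variable is
changed, as our $Z$ does. Take $\lambda=N^{-\de_0/2}$ and use (B3). Since
$g_\pm(0)\le|\bar\eta^N(0)-\bar u^N|\le1$ by \eqref{eq:super}, we obtain
\begin{equation}\label{eq:init}
E\|g_\pm(0)\|^2\le N^{-d}E^{\mu_0}[Z]\le\ell^{-d/2}+CN^{-\de_0/2}\le CN^{-\kappa}.
\end{equation}

\subsection{Completion of the proof of Theorem \ref{thm:comp}}

The first two terms on the right of \eqref{eq:drift} are nonpositive. Hence
Dynkin's formula, Proposition \ref{prop:repl} and \eqref{eq:init} give
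$$
E\|g_\pm(t)\|^2\le CK^{3/2}N^{-\kappa}+C_1K\int_0^tE\|g_\pm(s)\|^2ds,
$$
and Gronwall's inequality proves the theorem. \qed

\section{Motion by mean curvature from the comparison estimate}\label{sec:4}

We now construct $\rho_\pm$ close to the function
$\chi_t(x):=\chi_{\Ga_t}(x/N)$ on $\T_N^d$.

\begin{prop}\label{prop:barrier}
Assume {\rm (B1)}, {\rm (B2)}, $K\to\infty$ and $K\le N^{1/2}$. For every small
$\e>0$, there are functions $\rho_\pm$ with values in $[0,1]$ which satisfy
\eqref{eq:super} for all large $N$ and
\begin{equation}\label{eq:close}
\limsup_{N\to\infty}\sup_{t\in[0,T]}\|\rho_\pm(t)-\chi_t\|^2\le C\e,
\end{equation}
with $C$ independent of $\e$.
\end{prop}

\subsection{Construction of super and sub solutions}

We need a standing wave and a distance function. By (B1),
$W(u)=-\int_{\al_1}^uf$ is positive on $(\al_1,\al_2)$ and has zeros of order
exactly two at both ends. So the solution of $U'=\sqrt{2W(U)}$, $U(0)=\al_*$,
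is defined on $\R$ and satisfies
$$
U''+f(U)=0,\quad U'>0,\quad U(-\infty)=\al_1,\quad U(+\infty)=\al_2,
$$
and $U'$, $U''$, $U'''$ decay exponentially at $\pm\infty$. Choose
$q_0,\beta>0$ so small that the $2q_0$-neighborhoods of $\al_1$ and $\al_2$ lie
in $[0,1]$ and $f'\le-\beta$ on them. The set of $z$ for which $U(z)$ is at
distance at least $q_0$ from both $\al_1$ and $\al_2$ is compact, and $U'$ has
a positive lower bound there. Hence, for some $B>0$,
\begin{equation}\label{eq:fprime}
f'(U(z)+s)\le-\beta+BU'(z),\qquad z\in\R,\ |s|\le q_0 .
\end{equation}

Let $\tilde r(t,v)$ be the signed distance from $v$ to $\Ga_t$, positive on the
dense side. For some $r_0>0$, it is smooth with $|\nabla\tilde r|=1$ on
$\{|\tilde r|<3r_0\}$, and the motion by mean curvature is the statement that
$\partial_t\tilde r=\De\tilde r$ on $\Ga_t$; see \cite{Be}. Put
$r=\zeta(\tilde r)$, where $\zeta$ is smooth, odd and nondecreasing, equals the
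identity on $[0,r_0]$ and is constant on $[2r_0,\infty)$. Then $r$ is smooth on
$[0,T]\times\T^d$, and $\partial_tr-\De r$ is Lipschitz and vanishes on
$\Ga_t$. So, for some $M>0$,
\begin{equation}\label{eq:r}
|\partial_tr-\De r|\le M|r|\ \text{ everywhere},\qquad
|\nabla r|=1\ \text{ where }|r|<r_0 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:barrier}]
Let $2\e\le q_0$ and $4\e e^{MT}\le r_0$. Define
$$
\rho_\pm(t,v)=U\big(\sqrt K\,(r(t,v)\pm p(t))\big)\pm q(t),
$$
to be evaluated at $v=x/N$, where
$$
q(t)=\e e^{-\beta Kt}+K^{-3/4},\qquad
p(t)=e^{Mt}\Big(\e+B\sqrt K\int_0^tq(s)ds\Big).
$$
These functions are chosen so that
\begin{equation}\label{eq:pq}
q'+\beta Kq=\beta K^{1/4},\qquad p'\ge Mp+B\sqrt Kq .
\end{equation}
Since $\sqrt K\int_0^Tq\to0$, for large $N$ we have $0<q\le2\e\le q_0$ and
$0<p\le2\e e^{MT}\le r_0/2$. In particular, $0\le\rho_\pm\le1$.

\smallskip
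\noindent\emph{The differential inequality.}
Evaluate $U,U',U''$ at $z=\sqrt K(r\pm p)$. From $U''=-f(U)$,
\begin{align*}
\pm\{\partial_t\rho_\pm-\De\rho_\pm-Kf(\rho_\pm)\}
={}&\sqrt KU'\{p'\pm(\partial_tr-\De r)\}+q'\\
&\mp K\{f(U\pm q)-f(U)\}\pm KU''(1-|\nabla r|^2).
\end{align*}
The last term vanishes unless $|r|\ge r_0$. In that case $|z|\ge\sqrt Kr_0/2$,
so the term is bounded in absolute value by $Cz^2|U''|\le C$. The third term is
at least $Kq(\beta-BU')$ by \eqref{eq:fprime}. In the first term we use
\eqref{eq:r} and $|r|\le p+|z|/\sqrt K$. By \eqref{eq:pq}, the right side is
thus at least
$$
\sqrt KU'\big(p'-Mp-B\sqrt Kq\big)+(q'+\beta Kq)-M|z|U'-C\ \ge\ \beta K^{1/4}-C .
$$
The third spatial derivatives of $\rho_\pm$ are $O(K^{3/2})$, so Taylor's
formula gives $|\De^N\rho_\pm-\De\rho_\pm|\le CK^{3/2}/N\le C$. Since
$K\to\infty$, the first inequality in \eqref{eq:super} holds for large $N$.

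\smallskip
\noindent\emph{The initial ordering.}
Since $\ell/N\to0$, condition (B2) also holds for $\bar u^N$. Where
$r(0,x/N)\le-\e/2$, we have $\bar u_x^N=\al_1+o(1)$ and
$\rho_+(0)\ge\al_1+\e$. Elsewhere, $\bar u_x^N\le\al_2+o(1)$ and
$\rho_+(0)\ge U(\sqrt K\e/2)+\e=\al_2+\e-o(1)$. These errors are uniform in
$x$, so $\bar u^N\le\rho_+(0)$ for large $N$. The bound
$\rho_-(0)\le\bar u^N$ is symmetric.

\smallskip
\noindent\emph{Proof of \eqref{eq:close}.}
Where $|r|\ge3\e e^{MT}$, the variable $z$ has the sign of $r$ and
$|z|\ge\sqrt K\e$, so that $|\rho_\pm-\chi_t|\le2\e+o(1)$ uniformly. The other
points $x/N$ lie within $3\e e^{MT}$ of $\Ga_t$. They form a fraction at most
$C\e$ of the lattice for large $N$, uniformly in $t$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Take $\rho_\pm$ from Proposition \ref{prop:barrier}. At every site,
\begin{equation}\label{eq:sandwich}
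|\bar\eta^N(t)-\chi_t|\le g_+(t)+g_-(t)+|\rho_+(t)-\chi_t|+|\rho_-(t)-\chi_t| .
\end{equation}
Let $\de=\kappa/(2C_1T)$, so that $e^{C_1KT}\le N^{\kappa/2}$. Then
$E\|g_\pm(t)\|^2\to0$ by Theorem \ref{thm:comp}, and \eqref{eq:close} gives
$\limsup_NE\|\bar\eta^N(t)-\chi_t\|\le C\sqrt\e$. The left side does not depend
on $\e$, so it is zero.

Replacing $\eta$ by $\bar\eta$ in $\lan\al^N(t),\fa\ran$ costs $O(\ell/N)$, and
replacing $\lan\chi_{\Ga_t},\fa\ran$ by its Riemann sum costs $O(1/N)$. Thus,
uniformly in $t$,
\begin{equation}\label{eq:test}
|\lan\al^N(t),\fa\ran-\lan\chi_{\Ga_t},\fa\ran|
\le\|\fa\|_\infty\|\bar\eta^N(t)-\chi_t\|+C_\fa\,\ell/N .
\end{equation}
Markov's inequality completes the proof. \qed

\subsection{Polynomially growing $K$}\label{sec:poly}

The logarithmic bound on $K$ came from discarding the two negative terms in
\eqref{eq:drift}. As long as $\|g\|$ is small, they absorb $C_1K\|g\|^2$, and
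Gronwall's inequality is unnecessary.

\begin{theorem}\label{thm:poly}
Assume {\rm (B1)--(B3)}, $K\to\infty$ and $K=o(N^\gamma)$, where
$\gamma=\min\{1/2,\de_0\}/(d+7)$. Then, for every $\fa\in C^\infty(\T^d)$,
$$
\sup_{t\in[0,T]}|\lan\al^N(t),\fa\ran-\lan\chi_{\Ga_t},\fa\ran|\to0
\quad\text{in probability.}
$$
\end{theorem}

\begin{proof}
Let $g=g_+$ or $g_-$, with $\rho_\pm$ from Proposition \ref{prop:barrier}. Put
$m=\lfloor N/(d\sqrt{C_1K})\rfloor$, and let $\tilde g$ be the average of the
shifts $g_{\cdot+y}$ over $y\in\{0,\dots,m-1\}^d$. Each such shift is made of
at most $dm$ unit steps, so
$$
(g,g-g_{\cdot+y})=\tfrac12\|g_{\cdot+y}-g\|^2\le(dm/N)^2\cE(g)\le\cE(g)/(C_1K).
$$
By the Cauchy-Schwarz inequality,
$\max_x\tilde g_x\le(N/m)^{d/2}\|g\|\le CK^{d/4}\|g\|$. Writing
$\|g\|^2=(g,g-\tilde g)+(g,\tilde g)$ and using $g\ge0$, we get
$$
C_1K\|g\|^2\le\cE(g)+C_2K^{1+d/4}\|g\|\,(g,1)
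$$
for some $C_2>0$. So the first three terms on the right of \eqref{eq:drift}
have a nonpositive sum whenever $\|g\|\le\lambda:=C_2^{-1}K^{-1-d/4}$.

Let $\sigma=\inf\{t\in[0,T]\,;\,\|g(t)\|>\lambda\}$, with $\inf\emptyset=\infty$.
By right continuity, $\|g(\sigma)\|\ge\lambda$ on $\{\sigma\le T\}$. Dynkin's
formula at $\sigma\wedge T$, Proposition \ref{prop:repl} and \eqref{eq:init} give
$$
\lambda^2P(\sigma\le T)\le E\|g(\sigma\wedge T)\|^2\le CK^{3/2}N^{-\kappa}.
$$
Hence $P(\sigma\le T)\le CK^{(d+7)/2}N^{-\kappa}\to0$, because
$\gamma=2\kappa/(d+7)$. As $\lambda\to0$, this shows that
$\sup_{t\le T}\|g_\pm(t)\|\to0$ in probability. The theorem follows from
\eqref{eq:close}, \eqref{eq:sandwich} and \eqref{eq:test} by letting
$\e\downarrow0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHM} M. Alfaro, D. Hilhorst and H. Matano,
\emph{The singular limit of the Allen-Cahn equation and the FitzHugh-Nagumo
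system}, J. Differential Equations \textbf{245} (2008), 505--565.

\bibitem{Be} G. Bellettini, \emph{Lecture Notes on Mean Curvature Flow, Barriers
and Singular Perturbations}, Edizioni della Normale, Pisa, 2013.

\bibitem{Bo} L. Bonaventura, \emph{Interface dynamics in an interacting spin
system}, Nonlinear Anal. \textbf{25} (1995), 799--819.

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart,
\emph{Concentration Inequalities}, Oxford University Press, 2013.

\bibitem{Ch} X. Chen, \emph{Generation and propagation of interfaces for
reaction-diffusion equations}, J. Differential Equations \textbf{96} (1992),
116--141.

\bibitem{DFL} A. De Masi, P. A. Ferrari and J. L. Lebowitz,
\emph{Reaction-diffusion equations for interacting particle systems},
J. Stat. Phys. \textbf{44} (1986), 589--644.

\bibitem{EFHPS} P. El Kettani, T. Funaki, D. Hilhorst, H. Park and S. Sethuraman,
\emph{Mean curvature interface limit from Glauber+Zero-range interacting
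particles}, arXiv:2004.05276.

\bibitem{FM} P. C. Fife and J. B. McLeod, \emph{The approach of solutions of
nonlinear diffusion equations to travelling front solutions},
Arch. Rational Mech. Anal. \textbf{65} (1977), 335--361.

\bibitem{F} T. Funaki, \emph{Interface motion from Glauber-Kawasaki dynamics of
non-gradient type}, arXiv:2404.18364.

\bibitem{FMST} T. Funaki, P. van Meurs, S. Sethuraman and K. Tsunoda,
\emph{Motion by mean curvature from Glauber-Kawasaki dynamics with speed change},
arXiv:2202.13286.

\bibitem{FT} T. Funaki and K. Tsunoda, \emph{Motion by mean curvature from
Glauber-Kawasaki dynamics}, J. Stat. Phys. \textbf{177} (2019), 183--208;
arXiv:1812.10182.

\bibitem{GOVW} N. Grunewald, F. Otto, C. Villani and M. G. Westdickenberg,
\emph{A two-scale approach to logarithmic Sobolev inequalities and the
hydrodynamic limit}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{45}
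(2009), 302--351.

\bibitem{GPV} M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan,
\emph{Nonlinear diffusion limit for a system with nearest neighbor interactions},
Comm. Math. Phys. \textbf{118} (1988), 31--59.

\bibitem{HD} X. Huang and R. Durrett, \emph{Motion by mean curvature in
interacting particle systems}, arXiv:2006.03090.

\bibitem{JM} M. Jara and O. Menezes, \emph{Non-equilibrium fluctuations of
interacting particle systems}, arXiv:1810.09526.

\bibitem{KS} M. A. Katsoulakis and P. E. Souganidis, \emph{Interacting particle
systems and generalized evolution of fronts}, Arch. Rational Mech. Anal.
\textbf{127} (1994), 133--157.

\bibitem{M} K. Marton, \emph{A simple proof of the blowing-up lemma},
IEEE Trans. Inform. Theory \textbf{32} (1986), 445--446.

\bibitem{N} J. Nash, \emph{Continuity of solutions of parabolic and elliptic
equations}, Amer. J. Math. \textbf{80} (1958), 931--954.

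\end{thebibliography}

\end{document}
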